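\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{cite}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Mm}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\bfseries A Universal Critical Value for the Beurling-Type Theorem}
\author{Claude}
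\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.4cm}
\begin{center}
\begin{minipage}{14cm}\small
\noindent\textbf{Abstract}\quad
Let $T$ be any Hilbert space operator such that $T-\lambda$ is bounded below
for $|\lambda|<1$. We prove that the Beurling-type theorem fails for $T$ as
soon as $\sum_n n^s\|T^nx\|^2<\infty$ for one vector $x\ne0$ and one $s>1$.
The exponent $1$ is sharp. No contractivity or symmetry is assumed, and the
hypotheses are invariant under similarity. Thus the critical value
$\alpha=1$, conjectured by Shimorin and established by Lin, Xu and Yu for the
standard norm of the weighted Bergman space $A^2_\alpha$, is a bound for all
left-invertible operators. In particular, $A^2_\alpha$ has an equivalent
Hilbert norm in which the Beurling-type theorem holds if and only if
$\alpha\le1$.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020).}\quad
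Primary 47A15; Secondary 30H20, 46E22, 47B37.

\medskip
\noindent\textbf{Keywords.}\quad
Wandering subspace, left-invertible operator, similarity, weighted Bergman
space, extraneous zero.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:introduction}

All operators in this paper are bounded and act on complex Hilbert spaces,
and all invariant subspaces are closed. Given an operator $T$ and a set
$\mathcal E$ of vectors, we write $[\mathcal E]_T$ for the smallest invariant
subspace containing $\mathcal E$. An invariant subspace $\Mm$ has the
\emph{wandering subspace property} when
\[
 \Mm=[\Mm\ominus T\Mm]_T .
\]
If all invariant subspaces have this property, we say that the
\emph{Beurling-type theorem} holds for $T$.

The basic example is the shift $T_zf=zf$ on a space of holomorphic functions
on the unit disk $\D$. The theorem is due to Beurling \cite{B} for the Hardy
space $H^2$, and to Richter \cite{R} for the Dirichlet space. For $\alpha>-1$,
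the weighted Bergman space $A^2_\alpha$ is defined by the norm
\begin{equation}\label{eq:bergman}
 \|f\|_\alpha^2=\int_\D|f|^2\,dA_\alpha,\qquad
 dA_\alpha=(\alpha+1)(1-|z|^2)^\alpha\,dA,
\end{equation}
where $dA$ is normalized area measure. Aleman, Richter and Sundberg \cite{ARS}
proved the theorem for $A^2_0$. General sufficient conditions were then found
by Shimorin \cite{S1}, McCullough and Richter \cite{MR}, and Olofsson
\cite{O}. Shimorin \cite{S2} also proved that the Beurling-type theorem holds
for $T_z$ on $A^2_\alpha$, with the norm \eqref{eq:bergman}, whenever
$-1<\alpha\le1$.

The negative results for these spaces come from \emph{extraneous zeros}, that
is, points at which the wandering subspace vanishes to a higher order than
$\Mm$ does. Hedenmalm and Zhu \cite{HZ} found such zeros for $\alpha>4$, and
Hedenmalm and Perdomo \cite{HP} for $\alpha>\alpha_0\approx1.04$. Recently
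Lin, Xu and Yu \cite{LXY} found them for all $\alpha>1$, which confirmed a
conjecture of Shimorin.

Each of these counterexamples is a computation in the particular norm
\eqref{eq:bergman}. Passing to an equivalent norm preserves the invariant
subspaces but changes their wandering subspaces, and this can change the
answer. For instance, Xu and Yu \cite{XY} showed that the Beurling-type
theorem fails on $A^2_0$ for multiplication by certain finite Blaschke
products. By a result of Gallardo-Guti\'errez, Partington and Seco \cite{GPS},
it holds for each of these operators in a suitable equivalent norm. So the
following question remains.

\medskip
\noindent\textbf{Question.} Is the critical value $1$ a feature of the norm
\eqref{eq:bergman}, or of the Beurling-type theorem itself? Can the theorem
hold beyond this value for another norm, another weight, or another operator?
\medskip

To make the question precise, let $T$ be left-invertible. Multiplying $T$ by a
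positive constant does not affect the Beurling-type theorem, so we may assume
that
\begin{equation}\label{eq:below}
 T-\lambda\ \text{ is bounded below for every }\lambda\in\D .
\end{equation}
Define
\[
 \alpha(T)=\sup\Bigl\{s\in\R:\ \sum_{n\ge0}(n+1)^s\|T^nx\|^2<\infty
 \ \text{ for some }x\ne0\Bigr\}.
\]
Both \eqref{eq:below} and $\alpha(T)$ are invariant under similarity. Since
$\|z^n\|_\alpha^2\asymp(n+1)^{-\alpha-1}$, the shift on $A^2_\alpha$ has
$\alpha(T_z)=\alpha$. We prove that the critical value is universal.

\begin{theorem}\label{thm:main}
Let $T$ be an operator satisfying \eqref{eq:below}. If the Beurling-type
theorem holds for $T$, then $\alpha(T)\le1$. In other words,
\[
 \sum_{n\ge0}(n+1)^s\|T^nx\|^2=\infty
 \qquad\text{for every }x\ne0\text{ and every }s>1 .
\]
\end{theorem}

The bound is attained by the shift on $A^2_1$. The operator $T$ need not be a
weighted shift, a contraction, or even power bounded. Together with Shimorin's
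theorem, this answers the question about norms.

\begin{corollary}\label{cor:norms}
The space $A^2_\alpha$ has an equivalent Hilbert norm in which the
Beurling-type theorem holds for $T_z$ if and only if $\alpha\le1$. If
$\alpha>1$, the theorem also fails, in every equivalent Hilbert norm, for
multiplication by any nonconstant finite Blaschke product.
\end{corollary}

The obstruction depends only on the size of the space.

\begin{corollary}\label{cor:large}
The Beurling-type theorem fails for $T_z$, in every equivalent Hilbert norm,
on each of the following spaces:
\begin{enumerate}[(i)]
\item the Bergman space of any positive continuous weight $\varrho$ on $\D$,
radial or not, such that $\int_\D(1-|z|)^{-2-\varepsilon}\varrho\,dA<\infty$
for some $\varepsilon>0$;
\item any reproducing kernel Hilbert space of holomorphic functions on $\D$
which contains $A^2_\alpha$ for some $\alpha>1$, and on which $T_z$ is bounded
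and satisfies \eqref{eq:below}.
\end{enumerate}
\end{corollary}

For regularly varying weighted shifts of Bergman type, away from the critical
value, there is no other obstruction up to similarity. Let $H^2(w)$ be the
space of power series $\sum a_nz^n$ with $\sum w_n|a_n|^2<\infty$.

\begin{corollary}\label{cor:regular}
Let $w_n>0$ and $w_{\lfloor tn\rfloor}/w_n\to t^{-\alpha-1}$ for each $t>0$,
where $\alpha>-1$ and $\alpha\ne1$. Then $H^2(w)$ has an equivalent Hilbert
norm in which the Beurling-type theorem holds for $T_z$ if and only if
$\alpha<1$.
\end{corollary}

Our starting point is the limiting kernel of \cite{LXY}. It is the reproducing
kernel for the sum of a Bergman norm and a Hardy norm on a strip, and its
zeros are found there by Fourier analysis. We also add a Hardy norm, but no
kernel can be computed in our setting. We therefore prescribe the extremal
function first and solve for the norm. A random polynomial leads to an
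extremal function which vanishes at a point of the unit circle, and a rational
perturbation moves this zero into the disk. Finally, we reproduce the Hardy
norm by vectors of the given space. This last step uses the iteration of
S.~Brown \cite{Br}, in the form developed by Apostol, Bercovici, Foias and
Pearcy \cite{ABFP}, together with a determinant identity which takes the place
of contractivity.

Section~\ref{sec:preliminaries} reduces the problem to a space of holomorphic
functions. The boundary zero is constructed in Section~\ref{sec:boundary} and
moved inside in Section~\ref{sec:interior}. Section~\ref{sec:proof} removes
the Hardy norm and proves Theorem~\ref{thm:main} and its corollaries.

\section{Preliminaries}\label{sec:preliminaries}

We write $m$ for normalized arc length on $\T=\partial\D$, and $\omega_a$ for
harmonic measure at $a\in\D$. We put $\delta(z)=1-|z|^2$. The letter $C$
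denotes positive constants whose value may change. We shall use the standard
estimate \cite[Theorem~1.7]{HKZ}
\begin{equation}\label{eq:FR}
 \int_\D\frac{\delta(z)^t}{|1-\bar az|^2}\,dA(z)\le
 \begin{cases}C,&t>0,\\ C\,\delta(a)^t,&-1<t<0.\end{cases}
\end{equation}

\subsection{A function model}

Call a Hilbert space $\Hh$ of holomorphic functions on $\D$
\emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(H1)] The polynomials are dense in $\Hh$, and point evaluations are
locally uniformly bounded.
\item[(H2)] For each $\lambda\in\D$, multiplication by $z-\lambda$ is an
isomorphism of $\Hh$ onto $\{f\in\Hh:f(\lambda)=0\}$.
\item[(H3)] $\sum_{n\ge0}(n+1)^{1+2\sigma}\|z^n\|^2<\infty$ for some
$\sigma\in(0,1/2)$.
\end{enumerate}

\begin{lemma}\label{lem:model}
Let $T$ satisfy \eqref{eq:below}, and let $x\ne0$ satisfy
$\sum(n+1)^s\|T^nx\|^2<\infty$ for some $s>1$. Then either $T$ has an
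invariant subspace $\mathcal N\ne\{0\}$ with $T\mathcal N=\mathcal N$, or the
restriction of $T$ to $[x]_T$ is unitarily equivalent to $T_z$ on an
admissible space.
\end{lemma}

\begin{proof}
Put $X=[x]_T$. For $\lambda\in\D$ consider
\[
 A_\lambda:X\oplus\C\to X,\qquad A_\lambda(f,t)=(T-\lambda)f+tx .
\]
Its range is closed and contains $p(T)x$ for every polynomial $p$, so
$A_\lambda$ is onto. Hence $T-\lambda$ is Fredholm on $X$, and its index is
$0$ or $-1$, independently of $\lambda$. If the index is $0$, take
$\mathcal N=X$.

Otherwise every $A_\lambda$ is invertible. Let $\hat f(\lambda)$ be the second
coordinate of $A_\lambda^{-1}f$. Then $\hat f$ is holomorphic on $\D$, and
$f\mapsto\hat f(\lambda)$ is locally uniformly bounded. Moreover $\hat x=1$,
$\widehat{Tf}=z\hat f$, and $\hat f(\lambda)=0$ exactly when
$f\in(T-\lambda)X$. The subspace $\mathcal N=\{f:\hat f\equiv0\}$ is
invariant. If $f\in\mathcal N$, then $f=Tg$ with $z\hat g\equiv0$, so
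$T\mathcal N=\mathcal N$. If $\mathcal N=\{0\}$, the functions $\hat f$, with
$\|\hat f\|=\|f\|$, form an admissible space.
\end{proof}

From now on we fix an admissible space $\Hh$ and the number $\sigma$ in (H3).
Norms and inner products without a subscript are those of $\Hh$.

\subsection{An integral majorant for the norm}

\begin{lemma}\label{lem:majorant}
The space $A^2_{2\sigma}$, and hence $H^2$, is compactly contained in $\Hh$.
There is a nonnegative $h\in L^2(dA)$ such that
\begin{equation}\label{eq:majorant}
 \|f\|\le\int_\D|f|\,h\,\delta^\sigma\,dA,\qquad f\in A^2_{2\sigma}.
\end{equation}
Furthermore, the function
\[
 \Phi(a)=\int_\D\frac{h(z)\delta(z)^\sigma}{|1-\bar az|^2}\,dA(z)
\]
satisfies $\int_\D\Phi^2\delta^{-\sigma}\,dA<\infty$.
\end{lemma}

\begin{proof}
The functions $\varepsilon_n=z^n/\|z^n\|_{2\sigma}$ form an orthonormal basis
of $A^2_{2\sigma}$, and $\sum\|\varepsilon_n\|^2<\infty$ by (H3). Thus
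$E(w)=\sum\overline{\varepsilon_n(w)}\,\varepsilon_n$ converges in
$L^2(dA_{2\sigma};\Hh)$, and
\[
 f\longmapsto\int_\D f(w)E(w)\,dA_{2\sigma}(w)
\]
is a Hilbert--Schmidt operator from $A^2_{2\sigma}$ to $\Hh$. It fixes the
polynomials. Since convergence in either space implies pointwise convergence,
it is the inclusion map. This gives \eqref{eq:majorant} with
$h(w)=(2\sigma+1)\delta(w)^\sigma\|E(w)\|$.

By the Cauchy--Schwarz inequality and \eqref{eq:FR} with $t=\sigma$,
\[
 \Phi(a)^2\le C\int_\D\frac{h(z)^2\delta(z)^\sigma}{|1-\bar az|^2}\,dA(z).
\]
Integrate against $\delta(a)^{-\sigma}dA(a)$ and use \eqref{eq:FR} with
$t=-\sigma$. The result is at most $C\int_\D h^2\,dA$.
\end{proof}

\subsection{Extremal functions for a sum of two norms}

By a \emph{multiplier} we mean a holomorphic function $F\not\equiv0$ such that
$q\mapsto Fq$ is bounded from $H^2$ to $\Hh$. A function $k\in H^2$ is called
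\emph{$F$-extremal} if
\begin{equation}\label{eq:extremal}
 \langle q,k\rangle_{H^2}+\langle Fq,Fk\rangle=0
 \qquad\text{for all }q\in zH^2 .
\end{equation}
This says that $k$ is a multiple of the reproducing kernel at the origin for
the norm $(\|q\|_{H^2}^2+\|Fq\|^2)^{1/2}$. The next lemma describes the effect
of changing $F$. Here $P_+$ is the orthogonal projection of $L^2(m)$ onto
$H^2$.

\begin{lemma}\label{lem:perturb}
Let $k$ be $F$-extremal, let $0\not\equiv\phi\in H^\infty$, and put
$\tilde k=P_+(\bar\phi k)$. Then there is an $F\phi$-extremal function $k_1$
such that
\[
 \|k_1-\tilde k\|_{H^2}\le\|F(\phi\tilde k-k)\| .
\]
\end{lemma}

\begin{proof}
In $H^2\oplus\Hh$ consider the closed subspace
$\Gamma=\{(q,F\phi q):q\in H^2\}$ and the vector $\xi=(\tilde k,Fk)$. For
$q\in zH^2$, \eqref{eq:extremal} gives
\[
 \langle(q,F\phi q),\xi\rangle
 =\langle\phi q,k\rangle_{H^2}+\langle F\phi q,Fk\rangle=0 .
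\]
The projection $(k_1,F\phi k_1)$ of $\xi$ onto $\Gamma$ satisfies the same
relations, so $k_1$ is $F\phi$-extremal. Its distance from $\xi$ is at most
that of $(\tilde k,F\phi\tilde k)\in\Gamma$, which is
$\|F(\phi\tilde k-k)\|$.
\end{proof}

\section{Random polynomials and a boundary zero}\label{sec:boundary}

\subsection{The Sarason function}

For a polynomial $G$ and $\eta\in\T$, set
\begin{equation}\label{eq:V}
 V_G(\eta)=\re\Bigl\langle\frac{\eta+z}{\eta-z}\,G,G\Bigr\rangle
 =\|G\|^2+2\re\sum_{n\ge1}\langle z^nG,G\rangle\,\bar\eta^{\,n}.
\end{equation}
This is the real part of the Sarason function of $G$, in the terminology of
\cite{AHMR}. By (H3) and the Cauchy--Schwarz inequality,
$\sum n^{\sigma/2}\|z^nG\|<\infty$. Hence \eqref{eq:V} is well defined, and
$V_G$ is H\"older continuous of order $\sigma/2$.

The function $V_G$ may be rough, but we shall see that it is rarely flat. Let
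$\mathcal P_N$ be the space of polynomials of degree at most $N$, with the
norm of $H^2$.

\begin{lemma}\label{lem:nondegenerate}
There are $N$ and $c_0>0$ such that, for all $\xi,\eta\in\T$, the Hermitian
form $G\mapsto V_G(\xi)-V_G(\eta)$ on $\mathcal P_N$ has an eigenvalue of
modulus at least $c_0|\xi-\eta|$.
\end{lemma}

\begin{proof}
Write $\xi=\zeta e^{-it}$ and $\eta=\zeta e^{it}$ with $\zeta\in\T$, and let
$G=(z-\xi)(z-\eta)g$ for a polynomial $g$. We have
\[
 \frac{\xi+z}{\xi-z}-\frac{\eta+z}{\eta-z}
 =\frac{4i\zeta z\sin t}{(z-\xi)(z-\eta)},
 \qquad
 \bar\zeta G=(\zeta-2z\cos t+\bar\zeta z^2)g .
\]
Therefore
\begin{equation}\label{eq:difference}
 V_G(\xi)-V_G(\eta)=-4\sin t\cdot B_\zeta(g),\qquad
 B_\zeta(g)=\im\langle zg,(\zeta+\bar\zeta z^2)g\rangle .
\end{equation}

Suppose that $B_\zeta(g)=0$ for some $\zeta$ and all polynomials $g$, and put
$S=\bar\zeta T_z$. Then $\im\langle Sg,g\rangle=\im\langle S^2g,Sg\rangle$.
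Iterating and using (H3), we get
\[
 \im\langle Sg,g\rangle=\lim_{n\to\infty}\im\langle S^{n+1}g,S^ng\rangle=0 .
\]
Thus $S$ is self-adjoint. Being bounded below, it is invertible, which
contradicts $1\notin z\Hh$.

By the compactness of $\T$, there are finitely many polynomials $g_i$ with
$\max_i|B_\zeta(g_i)|\ge1$ for all $\zeta\in\T$. Since
$|\xi-\eta|=2|\sin t|$ and $\|G\|_{H^2}\le4\|g\|_{H^2}$, the lemma follows
from \eqref{eq:difference}.
\end{proof}

\subsection{An extremal function vanishing on the circle}

\begin{proposition}\label{prop:boundary}
There are a multiplier $F$ and a bounded outer $F$-extremal function $k$ with
the following properties.
\begin{enumerate}[(i)]
\item For all $q\in H^2$,
\[
 \|Fq\|\le C\int_\D\Bigl|\frac qk\Bigr|\,h\,\delta^\sigma\,dA,
 \qquad
 \int_\D\Bigl|\frac qk\Bigr|\,h\,\delta^\sigma\,dA
 \le C\Bigl(\int_\D|q|^2\delta^{\sigma-1}\,dA\Bigr)^{1/2}.
\]
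\item $\delta(a)^{3/2}\Phi(a)=o(|k(a)|)$ as $|a|\to1$.
\item $C^{-1}(1-\rho)^{5/2}\le\min_{|z|\le\rho}|k(z)|\le C(1-\rho)^{\sigma/4}$
for $0<\rho<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\emph{Step 1: Choice of a polynomial.}

Put $\theta=1-\sigma/4$, and let $G$ be a standard complex Gaussian vector in
the space $\mathcal P_N$ of Lemma~\ref{lem:nondegenerate}. Fix $\xi\ne\eta$.
After diagonalization, $V_G(\xi)-V_G(\eta)=\sum\lambda_iZ_i$, where the $Z_i$
are independent standard exponential variables and
$\max|\lambda_i|\ge c_0|\xi-\eta|$. This random variable has a density bounded
by $(c_0|\xi-\eta|)^{-1}$. As $\theta<1$, it follows that
\[
 \mathbb E\,|V_G(\xi)-V_G(\eta)|^{-\theta}\le C|\xi-\eta|^{-\theta}.
\]
Define
\[
 J(a)=\iint_{\T\times\T}|V_G(\xi)-V_G(\eta)|^{-\theta}\,
 d\omega_a(\xi)\,d\omega_a(\eta).
\]
The probability measure $\omega_a$ has density at most $4/\delta(a)$.
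Splitting the integral at $|\xi-\eta|=\delta(a)$, we find that
$\mathbb E\,J(a)\le C\delta(a)^{-\theta}$.

The function $W=1+h^2+\Phi^2\delta^{-\sigma}$ is integrable by
Lemma~\ref{lem:majorant}. By Fubini's theorem we can therefore fix a
polynomial $G\not\equiv0$ with
\begin{equation}\label{eq:J}
 \int_\D J\,\delta^\theta\,W\,dA<\infty .
\end{equation}
By Harnack's inequality, $J$ is then finite everywhere.

\medskip
\noindent\emph{Step 2: The outer function.}

Let $\Delta=\max_\T V_G-V_G\ge0$. If $\Delta(\xi)<t$ and $\Delta(\eta)<t$,
then $|V_G(\xi)-V_G(\eta)|<t$. Hence
\[
 \omega_a(\{\Delta<t\})^2\le t^\theta J(a).
\]
With $t_0=J(a)^{-1/\theta}$, this gives
\[
 \int_\T\log^+\frac{t_0}{\Delta}\,d\omega_a
 =\int_0^\infty\omega_a(\{\Delta<t_0e^{-u}\})\,du\le\frac2\theta .
\]
So there is a bounded outer function $k$ with $|k|^2=\Delta$ almost everywhere
on $\T$, and
\[
 |k(a)|^{-2\theta}\le e^2J(a).
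\]
By \eqref{eq:J}, $\int_\D|k|^{-2\theta}\delta^\theta W\,dA<\infty$. Since
$W\ge1$ and $|k|^{-2\theta}$ is subharmonic, we have
$|k|^{-2\theta}\le C\delta^{-2-\theta}$, and hence $|k|^{-2}\le C\delta^{-5}$.
This is the lower bound in (iii). It also yields
$|k|^{-2}\le C|k|^{-2\theta}\delta^{-5\sigma/4}$, so that
\begin{equation}\label{eq:k-integral}
 \int_\D|k|^{-2}\,\delta^{1+\sigma}\,W\,dA<\infty .
\end{equation}

For the upper bound in (iii), take $\zeta\in\T$ with $\Delta(\zeta)=0$. The
H\"older continuity of $\Delta$ gives
\[
 |k(\rho\zeta)|^2\le\int_\T\Delta\,d\omega_{\rho\zeta}
 \le C(1-\rho)^{\sigma/2}.
\]

On the disk $\{|z-a|<(1-|a|)/2\}$, the functions $\Phi$ and $\delta$ are
comparable to their values at $a$. By the subharmonicity of $|k|^{-2}$,
\[
 \frac{\delta(a)^3\Phi(a)^2}{|k(a)|^2}
 \le C\int_{|z-a|<(1-|a|)/2}|k|^{-2}\,\delta\,\Phi^2\,dA .
\]
The right side tends to $0$ as $|a|\to1$ by \eqref{eq:k-integral}. This proves
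(ii).

\medskip
\noindent\emph{Step 3: The multiplier.}

Put $F=G/k$. The second inequality in (i) follows from \eqref{eq:k-integral}
and the Cauchy--Schwarz inequality, and its right side is at most
$C\|q\|_{H^2}$. The first inequality follows from \eqref{eq:majorant} when $q$
is a polynomial multiple of $k$. Such $q$ are dense in $H^2$, because $k$ is
outer. Hence $F$ is a multiplier and (i) holds for all $q\in H^2$.

Finally, for $q=z^nk$ with $n\ge1$, formula \eqref{eq:V} gives
\[
 \langle q,k\rangle_{H^2}+\langle Fq,Fk\rangle
 =-\int_\T z^nV_G\,dm+\langle z^nG,G\rangle=0 .
\]
These functions span a dense subspace of $zH^2$, so $k$ is $F$-extremal.
\end{proof}

\section{Rescaling and an interior zero}\label{sec:interior}

In this section $F$ and $k$ are as in Proposition~\ref{prop:boundary}.

\subsection{Rescaling at points of minimum modulus}

\begin{lemma}\label{lem:rescale}
There are numbers $r_j\downarrow0$ and points $a_j$ with $|a_j|=e^{-r_j}$ such
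that the functions
\[
 f_j(\zeta)=\frac{k(a_j)}{k(a_je^{r_j\zeta})}
\]
converge locally uniformly on $\{\re\zeta<1/2\}$ to a zero-free function $f$
with
\[
 f(0)=1,\qquad f'(0)>0,\qquad |f(\zeta)|\le1\quad(\re\zeta\le0).
\]
\end{lemma}

\begin{proof}
Put $u_n=-\log\min\{|k(z)|:|z|\le\exp(-2^{-n})\}$ and $d_n=u_n-u_{n-1}$. By
Proposition~\ref{prop:boundary}(iii), there are constants $0<c_1\le c_2$ with
$c_1\le u_n/n\le c_2$ for large $n$. We claim that
\begin{equation}\label{eq:good}
 d_n\ge c_1/2,\qquad d_{n+1}\le2c_2
\end{equation}
for infinitely many $n$. The first inequality holds infinitely often, since
$u_n\ge c_1n$. If the second failed for all large such $n$, induction would
give $d_n>2c_2$ for all large $n$, contrary to $u_n\le c_2n$.

Let $r_j$ run through the numbers $2^{-n}$ with $n$ as in \eqref{eq:good}, and
let $a_j$ minimize $|k|$ on the circle $|z|=e^{-r_j}$. Then $f_j(0)=1$, and
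\[
 |f_j|\le e^{2c_2}\ \ (\re\zeta\le\tfrac12),\qquad
 |f_j|\le1\ \ (\re\zeta\le0),\qquad
 |f_j|\le e^{-c_1/2}\ \ (\re\zeta\le-1).
\]
A subsequence converges to a nonconstant function $f$, which is zero-free by
Hurwitz's theorem. On the closed left half-plane, the harmonic function
$\log|f|$ is maximal at $0$. Its tangential derivative there is zero, and its
outer normal derivative is positive by Hopf's lemma. Thus $f'(0)>0$.
\end{proof}

\subsection{A rational perturbation}

\begin{proposition}\label{prop:interior}
There are a multiplier $F_1$ and an $F_1$-extremal function $k_1\not\equiv0$
which has a zero in $\D$.
\end{proposition}

\begin{proof}
Let $\kappa=f'(0)$. We write $a=a_j$ and $r=r_j$, where $j$ is large. The
constants below do not depend on $j$, and all limits are taken as
$j\to\infty$. Put $t=r/(2\kappa)$ and
\[
 \phi(z)=1+t\,\frac{1+\bar az}{1-\bar az},\qquad
 \phi^*(z)=1+t\,\frac{z+a}{z-a}.
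\]
Then $|\phi|\le C$ on $\D$. Since $t$ is real, $\bar\phi=\phi^*$ on $\T$.
Removing the pole at $a$, we obtain
\begin{equation}\label{eq:ktilde}
 \tilde k=P_+(\bar\phi k)=\phi^*k-\frac{2ta\,k(a)}{z-a}.
\end{equation}

\medskip
\noindent\emph{Step 1: The limit of $\tilde k$.}

For $0<|\zeta|<1/2$,
\begin{equation}\label{eq:limit}
 \frac{\tilde k(ae^{r\zeta})}{k(a)}
 =\frac1{f_j(\zeta)}+t\,\frac{(e^{r\zeta}+1)/f_j(\zeta)-2}{e^{r\zeta}-1}
 \longrightarrow
 \psi(\zeta):=\frac{1+\kappa\zeta-f(\zeta)}{\kappa\zeta f(\zeta)} .
\end{equation}
By the maximum principle, the convergence is uniform on $|\zeta|\le1/4$. Since
$f(\zeta)=1+\kappa\zeta+O(\zeta^2)$, we have $\psi(0)=0$. For purely imaginary
$\zeta\ne0$ we have $|1+\kappa\zeta|>1\ge|f(\zeta)|$, so $\psi\not\equiv0$.

\medskip
\noindent\emph{Step 2: The error term.}

By \eqref{eq:ktilde},
\[
 \phi\tilde k-k
 =\frac{2t(1-|a|^2)z+t^2(1+\bar az)(z+a)}{(1-\bar az)(z-a)}\,k
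 -\frac{2ta\,k(a)\,\phi}{z-a}.
\]
Let $U=\{ae^{r\zeta}:|\zeta|<1/4\}$. On $\D\setminus U$ we have
$|1-\bar az|\le\delta(a)+|z-a|\le C|z-a|$, and therefore
\begin{equation}\label{eq:error}
 |\phi\tilde k-k|(z)\le
 C\,\frac{r^2|k(z)|}{|1-\bar az|^2}+C\,\frac{r\,|k(a)|}{|1-\bar az|}.
\end{equation}
On $\partial U$ we have $|k|\le C|k(a)|$, because $f$ is zero-free. By
\eqref{eq:error} and the maximum principle, $|\phi\tilde k-k|\le C|k(a)|$ on
$U$. As $|1-\bar az|\le Cr$ on $U$, the estimate \eqref{eq:error} holds on all
of $\D$.

We insert \eqref{eq:error} into the first inequality of
Proposition~\ref{prop:boundary}(i). To the second term we apply the other
inequality of (i), with $q=(1-\bar az)^{-1}$, and then \eqref{eq:FR}. In view
of Proposition~\ref{prop:boundary}(ii), this gives
\begin{equation}\label{eq:small}
 \|F(\phi\tilde k-k)\|
 \le Cr^2\Phi(a)+Cr^{(1+\sigma)/2}|k(a)|
 =o\bigl(r^{1/2}|k(a)|\bigr).
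\end{equation}

\medskip
\noindent\emph{Step 3: The zero.}

Put $F_1=F\phi$, and let $k_1$ be given by Lemma~\ref{lem:perturb}. Evaluation
at a point of $U$ has norm at most $Cr^{-1/2}$ on $H^2$. Hence
\eqref{eq:small} yields $|k_1-\tilde k|=o(|k(a)|)$ uniformly on $U$. By
\eqref{eq:limit}, $k_1(ae^{r\zeta})/k(a)\to\psi(\zeta)$ uniformly on
$|\zeta|<1/4$. For large $j$, the function $k_1$ is therefore not identically
zero, and it has a zero in $U$ by Hurwitz's theorem.
\end{proof}

\begin{remark}
The critical value can be seen in \eqref{eq:error}. In the model case
$G=1$, $k=1-z$, $a=e^{-r}$, the quantity $r^{1/2}|k(a)|$ is of order
$r^{3/2}$. For $\alpha<2$, the first term of \eqref{eq:error} contributes
$r^2\|(1-az)^{-2}\|_\alpha\asymp r^{1+\alpha/2}$ in $A^2_\alpha$. This is
$o(r^{3/2})$ precisely when $\alpha>1$.
\end{remark}

\section{Removal of the Hardy norm and proof of the main theorem}
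\label{sec:proof}

\subsection{Adding weakly null vectors}

For a linear functional $L$ on the polynomials, put
\[
 \|L\|_*=\sup\{|L(p)|:p(0)=0,\ |p|\le1\text{ on }\D\}.
\]
Convergence of functionals will refer to this seminorm. For $y,v\in\Hh$,
define $(y\otimes v)(p)=\langle py,v\rangle$. In general $\|y\otimes v\|_*$
may be infinite, so we shall keep $y$ or $v$ in a suitable dense subspace.

Let $\Kk$ be the linear span of the vectors which represent the functionals
$f\mapsto f^{(i)}(\lambda)$, where $\lambda\in\D$ and $i\ge0$. It is dense in
$\Hh$. By (H2), it contains $(b\Hh)^\perp$ for every polynomial $b$ with all
its zeros in $\D$. We record two facts.
\begin{enumerate}
\item[(a)] Let $v\in\Kk$. By Leibniz's rule, $(y\otimes v)(p)$ is a finite
linear combination of products $y^{(i)}(\lambda)p^{(l)}(\lambda)$. Hence
$y_n\otimes v\to y\otimes v$ whenever $y_n\to y$ weakly. Moreover,
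$y\otimes v$ is integration against a function in $L^1(m)$.
\item[(b)] Let $y$ be a polynomial. By Lemma~\ref{lem:majorant}, the set
$\{py:|p|\le1\text{ on }\D\}$ is relatively compact in $\Hh$. Hence
$y\otimes v_n\to0$ whenever $v_n\to0$ weakly.
\end{enumerate}

\begin{lemma}\label{lem:add}
Let $y\in\Hh$, $v\in\Kk$ and $\varepsilon>0$. Let $g_n\in\Hh$ and $e_n\in\Kk$
tend weakly to $0$, and suppose that $g_n\otimes e_n\to L$. Then there is
$y'\in\Hh$ with $\|y'-y\|<\varepsilon$ such that, for all large $n$,
\[
 \|(y'+g_n)\otimes(v+e_n)-y\otimes v-L\|_*<\varepsilon .
\]
\end{lemma}

\begin{proof}
By (a), there is a polynomial $y'$ with $\|y'-y\|<\varepsilon$ and
$\|(y'-y)\otimes v\|_*<\varepsilon/2$. The cross terms $g_n\otimes v$ and
$y'\otimes e_n$ tend to $0$ by (a) and (b).
\end{proof}

The next lemma shows that deep vectors of $\Hh$ behave, on average, like
vectors of the Hardy space.

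\begin{lemma}\label{lem:deep}
Let $a,c\in\D$. There is an orthonormal sequence $(e_n)$ in
$\Kk\cap(z-c)\Hh$ with the following properties, where $g_n=e_n/(z-c)$.
\begin{enumerate}[(i)]
\item $(e_n\otimes e_n)(p)=\int_\T p\,d\omega_a$ for every $n$.
\item The functional $p\mapsto\int_\T\frac{p(z)}{z-c}\,d\omega_a(z)$ is a
convex combination of finitely many limits of subsequences of
$(g_n\otimes e_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a polynomial $b$ with all its zeros in $\D$, and for $\lambda\in\D$, put
\[
 d(b,\lambda)=\dist\bigl(b,(z-\lambda)b\Hh\bigr)
 =\min\{\|bg\|:g\in\Hh,\ g(\lambda)=1\}.
\]
Let $b_n=(z-a)^n$. Choose $\chi_n\in\Hh$ with $\chi_n(a)=1$ which attains the
minimum $d((z-c)b_n,a)$, and set
\[
 g_n=\frac{b_n\chi_n}{d((z-c)b_n,a)},\qquad e_n=(z-c)g_n .
\]
Then $e_n$ is a unit vector in $(z-c)b_n\Hh\ominus(z-c)b_{n+1}\Hh$. So the
$e_n$ are orthonormal, they belong to $\Kk$, and
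$\langle pe_n,e_n\rangle=p(a)$. This proves (i).

By (H2) the sequence $(g_n)$ is bounded, and so is
$\gamma_n=\langle g_n,e_n\rangle$. Writing $p=p(c)+(z-c)p_1$, we have
\[
 (g_n\otimes e_n)(p)=p_1(a)+\gamma_n\,p(c),\qquad
 \int_\T\frac{p}{z-c}\,d\omega_a=p_1(a)+\frac{\bar a}{1-\bar ac}\,p(c).
\]
A Ces\`aro limit of a bounded complex sequence lies in the convex hull of its
cluster points. Therefore (ii) follows once we show that
\begin{equation}\label{eq:cesaro}
 \frac1N\sum_{n=0}^{N-1}\gamma_n\longrightarrow\frac{\bar a}{1-\bar ac}.
\end{equation}

Put $D_n(\lambda)=d(b_n,\lambda)$. In the quotient space
$\Hh/(z-\lambda)b_{n+1}\Hh$, the pairs $(b_n,(z-\lambda)b_n)$ and
$(b_n,(z-a)b_n)$ have the same Gram determinant. Computing both by
orthogonalization, we obtain
\[
 D_n(\lambda)\,d((z-\lambda)b_n,a)=D_n(a)\,D_{n+1}(\lambda).
\]
Since $\chi_n$ is a competitor for $d((z-\lambda)b_n,a)$, it follows that
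\[
 \frac{D_{n+1}(\lambda)\,D_n(c)}{D_n(\lambda)\,D_{n+1}(c)}
 =\frac{d((z-\lambda)b_n,a)}{d((z-c)b_n,a)}
 \le\|(z-\lambda)g_n\|=\|e_n+(c-\lambda)g_n\| .
\]
Taking logarithms, we get
\begin{equation}\label{eq:telescope}
 \log\frac{D_{n+1}(\lambda)}{D_{n+1}(c)}-\log\frac{D_n(\lambda)}{D_n(c)}
 \le\re\bigl((c-\lambda)\gamma_n\bigr)+C|c-\lambda|^2 ,
\end{equation}
with $C$ independent of $n$ and $\lambda$.

Next we claim that $D_N(\lambda)^{1/N}\to|1-\bar a\lambda|$. The competitor
$g=(1-\bar a\lambda)^N(1-\bar az)^{-N}$ and the bounded inclusion
$H^\infty\subset\Hh$ give $D_N(\lambda)\le C|1-\bar a\lambda|^N$. Conversely,
let $g(\lambda)=1$ and $\max(|a|,|\lambda|)<\rho<1$. The maximum principle and
(H1) give
\[
 |1-\bar a\lambda|^N\le\max_{|z|=\rho}|(1-\bar az)^Ng(z)|
 \le C_\rho\|b_Ng\|\max_{|z|=\rho}\Bigl|\frac{1-\bar az}{z-a}\Bigr|^N .
\]
Letting $N\to\infty$ and then $\rho\to1$ proves the claim.

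Now average \eqref{eq:telescope} over $0\le n<N$. Every cluster point $\gamma$
of the left side of \eqref{eq:cesaro} satisfies
\[
 \log\Bigl|1+\frac{\bar a\,(c-\lambda)}{1-\bar ac}\Bigr|
 \le\re\bigl((c-\lambda)\gamma\bigr)+C|c-\lambda|^2,\qquad\lambda\in\D .
\]
Equality holds at $\lambda=c$, so the first-order terms of the two sides
agree. Thus $\gamma=\bar a/(1-\bar ac)$, which proves \eqref{eq:cesaro}.
\end{proof}

\subsection{A cyclic counterexample}

\begin{proposition}\label{prop:counter}
Every admissible space $\Hh$ contains a function $y$ such that
$\Mm=[y]_{T_z}$ does not have the wandering subspace property. More precisely,
$\Mm\ominus z\Mm$ is spanned by a function which vanishes at some point of
$\D$ to a higher order than $y$.
\end{proposition}

\begin{proof}
Take $F_1$ and $k_1$ from Proposition~\ref{prop:interior}, and let $c\in\D$ be
a zero of $k_1$. Put
\[
 y_0=\frac{F_1k_1}{z-c},\qquad v_0=(z-c)y_0 .
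\]
Then $y_0\not\equiv0$, and $\|py_0\|\le C\sup_\D|p|$ for all polynomials $p$.
By \eqref{eq:extremal} with $q=pk_1/(z-c)$,
\begin{equation}\label{eq:start}
 (y_0\otimes v_0)(p)+\int_\T\frac{p}{z-c}\,|k_1|^2\,dm=0
 \qquad\text{whenever }p(0)=0 .
\end{equation}
Fix a circle $\mathcal C\subset\D$, centered at $c$, on which $y_0$ has no
zeros. Let $\varepsilon>0$.

We shall use the following elementary fact. If $\psi\in L^1(m)$, then
$\psi\,dm$ can be approximated in total variation by finite sums
$\sum t_i\omega_{a_i}$ with $\sum|t_i|\le\|\psi\|_{L^1}$, and with $t_i\ge0$
if $\psi\ge0$. Indeed, $\int_\T\omega_{\rho\zeta}\,\psi(\zeta)\,dm(\zeta)$
tends to $\psi\,dm$ as $\rho\to1$, and one takes $t_i=\int_{I_i}\psi\,dm$ for
a fine partition of $\T$ into arcs $I_i$.

\medskip
\noindent\emph{Step 1: An approximate solution.}

We claim that there are $y_1\in\Hh$ and $v_1\in\Kk$ with
\begin{equation}\label{eq:approx}
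 \|y_1\otimes v_1\|_*<\varepsilon^2,\qquad
 \|v_1-(z-c)y_1\|<\varepsilon,\qquad
 \max_{\mathcal C}|y_1-y_0|<\varepsilon .
\end{equation}
First replace $v_0$ by a nearby element of $\Kk$. This changes
$y_0\otimes v_0$ as little as we please. By the fact above and
Lemma~\ref{lem:deep}(ii), the integral in \eqref{eq:start} can be approximated
by a finite sum of functionals of the form $\lim_n g_n\otimes(z-c)g_n$, where
$g_n\to0$ weakly and $(z-c)g_n\in\Kk$. Here the nonnegative coefficients have
been absorbed into the $g_n$.

Apply Lemma~\ref{lem:add} to these functionals, one after another. Each
application replaces the current pair $(y,v)$ by $(y'+g_n,\,v+(z-c)g_n)$. This
changes $v-(z-c)y$ only by $(z-c)(y-y')$, which is as small as we please. It
also changes $y$ as little as we please on $\mathcal C$, because $g_n\to0$
locally uniformly. In view of \eqref{eq:start}, we arrive at
\eqref{eq:approx}.

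\medskip
\noindent\emph{Step 2: An exact solution.}

Suppose that $y\in\Hh$, $v\in\Kk$ and $\|y\otimes v\|_*<\tau^2$. We claim that
there are $\tilde y\in\Hh$ and $\tilde v\in\Kk$ with
\begin{equation}\label{eq:iterate}
 \|\tilde y-y\|<\tau,\qquad\|\tilde v-v\|<\tau,\qquad
 \|\tilde y\otimes\tilde v\|_*<\tau^2/4 .
\end{equation}
By (a) and the isometric duality $(L^1/H^1)^*=zH^\infty$
\cite[Chapter~IV]{G}, there is $\psi\in L^1(m)$ with $\|\psi\|_{L^1}<\tau^2$
such that $(y\otimes v)(p)=-\int_\T p\psi\,dm$ whenever $p(0)=0$. Approximate
$\psi\,dm$ to within $\tau^2/8$ by a finite sum $\sum t_i\omega_{a_i}$, where
$t_i\ne0$ and $\sum|t_i|<\tau^2$.

For each $i$ in turn, take the sequence $(e_n)$ of Lemma~\ref{lem:deep} with
$a=a_i$, and apply Lemma~\ref{lem:add} to the sequences
$t_i|t_i|^{-1/2}e_n$ and $|t_i|^{1/2}e_n$. Up to an arbitrarily small error,
this adds $p\mapsto t_i\int_\T p\,d\omega_{a_i}$ to the functional. Since
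$e_n\to0$ weakly, each new vector can be taken almost orthogonal to those
added before. The total increments of $y$ and $v$ then have squared norms as
close to $\sum|t_i|$ as we please. This proves \eqref{eq:iterate}.

Starting from $(y_1,v_1)$, apply \eqref{eq:iterate} with
$\tau=\varepsilon,\varepsilon/2,\varepsilon/4,\dots$. The resulting pairs
converge in norm to a pair $(y,v)$ such that
\begin{equation}\label{eq:exact}
 \langle py,v\rangle=0\ \text{ if }p(0)=0,\qquad
 \|v-(z-c)y\|\le C\varepsilon,\qquad
 \max_{\mathcal C}|y-y_0|\le C\varepsilon ,
\end{equation}
with $C$ independent of $\varepsilon$.

\medskip
\noindent\emph{Step 3: The extraneous zero.}

Let $\Mm=[y]_{T_z}$, and let $u$ be the orthogonal projection of $v$ onto
$\Mm$. By \eqref{eq:exact}, we have $u\in\Mm\ominus z\Mm$ and
$\|u-(z-c)y\|\le C\varepsilon$. For small $\varepsilon$ it follows that
\[
 |u-(z-c)y|<|(z-c)y|\qquad\text{on }\mathcal C .
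\]
By Rouch\'e's theorem, $u$ has exactly one more zero than $y$ inside
$\mathcal C$. So $u\not\equiv0$, and at some point $u$ vanishes to a higher
order than $y$. The same is then true of every function in $[u]_{T_z}$, whence
$y\notin[u]_{T_z}$. Since $\Mm$ is cyclic, $\Mm\ominus z\Mm$ has dimension at
most one, and so it is spanned by $u$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sum(n+1)^s\|T^nx\|^2<\infty$ for some $x\ne0$ and $s>1$, and
apply Lemma~\ref{lem:model}. In the first case of that lemma, the nonzero
subspace $\mathcal N$ has wandering subspace $\{0\}$. In the second case,
Proposition~\ref{prop:counter} gives an invariant subspace of $[x]_T$ without
the wandering subspace property. In both cases the Beurling-type theorem fails
for $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
For $\alpha\le1$, the norm \eqref{eq:bergman} has the required property by
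\cite{S2}. Let $\alpha>1$, and let $B$ be a nonconstant finite Blaschke
product; this includes $B=z$. For $\lambda\in\D$, the function $B-\lambda$ is
a polynomial with all its zeros in $\D$ times an invertible element of
$H^\infty$. So multiplication by $B$ satisfies \eqref{eq:below}. Since
$1-|B|^2\asymp\delta$, we have $\|B^n\|_\alpha^2=O(n^{-\alpha-1})$. Both facts
persist in any equivalent norm, and Theorem~\ref{thm:main} applies with $x=1$
and $1<s<\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
In case (i), condition \eqref{eq:below} follows from the maximum principle,
and
\[
 \sum_{n\ge0}(n+1)^{1+\varepsilon}\int_\D|z|^{2n}\varrho\,dA
 \le C\int_\D(1-|z|)^{-2-\varepsilon}\varrho\,dA<\infty .
\]
In case (ii), the closed graph theorem gives $\|z^n\|\le C\|z^n\|_\alpha$. In
both cases $\alpha(T_z)>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
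We use the standard properties of regularly varying sequences
\cite[Sections~1.5 and~1.9]{BGT}. Since $w_{n+1}/w_n\to1$, the operator $T_z$
is unitarily equivalent to a compact perturbation of the unilateral shift. As
it has no eigenvalues, it satisfies \eqref{eq:below}. Also
$w_n=n^{-\alpha-1+o(1)}$, so Theorem~\ref{thm:main} settles the case
$\alpha>1$.

Let $-1<\alpha<1$. For an integer $L\ge100$, put $\beta_j=L^j\sqrt{w_{L^j}}$.
Then $\beta_{j+1}/\beta_j\to L^{(1-\alpha)/2}$. Choose $L$, and then $j_0$, so
that $100\le\beta_{j+1}/\beta_j\le L$ for $j\ge j_0$. Consider the lacunary
series
\[
 \Psi(z)=\sum_{j\ge j_0}\beta_jz^{L^j},
\]
and put $\rho_j=\exp(-L^{-j})$. For $|z|\le\rho_j$, the terms other than the
$j$th contribute at most
\[
 \beta_j\Bigl(\frac1{99}+\sum_{i\ge1}L^ie^{-L^i}\Bigr)<\frac{\beta_j}{50}.
\]
Hence $|\Psi|\le2\beta_j$ for $|z|\le\rho_j$, and $|\Psi|\ge\beta_j/10$ for
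$\rho_j^2\le|z|\le\rho_j$. The annuli $\{\rho_{j-1}\le|z|\le\rho_j\}$ and
$\{\rho_j^2\le|z|\le\rho_j\}$ both have $dA_1$-measure comparable to
$L^{-2j}$. So for $q=\sum q_nz^n$, the norm of $q\Psi$ in $A^2_1$ satisfies
\[
 C^{-1}\sum_n|q_n|^2\sum_{j\ge j_0}w_{L^j}\rho_j^{4n}
 \le\|q\Psi\|_1^2
 \le C\sum_n|q_n|^2\sum_{j\ge j_0}w_{L^j}\rho_j^{2n}.
\]
By Potter's bounds, both inner sums are comparable to $w_n$. Thus
$\|q\Psi\|_1$ is an equivalent Hilbert norm on $H^2(w)$. In this norm $T_z$ is
unitarily equivalent to the restriction of the shift on $A^2_1$ to an
invariant subspace, and the Beurling-type theorem holds for it by \cite{S2}.
\end{proof}

\begin{remark}
The subspace in Proposition~\ref{prop:counter} is cyclic. For the norm
\eqref{eq:bergman}, the counterexamples of \cite{LXY} have finite codimension,
and we do not claim this in general. We also do not know whether the
divergence in Theorem~\ref{thm:main} persists at $s=1$. It does not persist
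for any $s<1$, as the shift on $A^2_1$ shows.
\end{remark}

\end{document}
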